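\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}

\title{Exact spectrum and non-linear stability of rotating D0-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the classical stability problem for the rotating ellipsoidal
D2-brane which Harmark and Savvidy built out of $N$ D0-branes. The
fluctuation determinant is factorized for arbitrary radii and all
multipoles. It follows that for $N\ge3$ every ellipsoid other than the
sphere has an exponentially growing mode. The sphere, regarded as stable on
the basis of its linear spectrum, is shown to be non-linearly unstable for
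every $N\ge3$. For $N=2$ all ellipsoids are non-linearly stable. In the last
section we prove non-linear stability of the sphere, and of an explicit open
set of ellipsoids, for every simple gauge group not of type $SU(N)$. This
covers arbitrarily many D0-branes at an orientifold point.
\end{abstract}

\section{Introduction}

Yang-Mills theory reduced to $0+1$ dimensions appears in several physical
problems. It describes homogeneous gauge fields \cite{MSS}, the regularized
light-cone membrane \cite{Hoppe} and the low-energy motion of D0-branes
\cite{Witten}, and it underlies the matrix formulation of M-theory
\cite{BFSS}. A basic question is whether this mechanics contains extended
objects which keep their shape without the help of an external field such as
the one used by Myers \cite{Myers}.

Harmark and Savvidy \cite{HS} proposed a candidate: a fuzzy ellipsoid with
radii $R_1,R_2,R_3$, held open by rotation in three orthogonal planes. The
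solution, a nine-dimensional version of it and its linear stability analysis
are presented in \cite{S}. Here we decide its stability under the full
non-linear equations, for all radii and all $N$. The results are as follows.

\begin{enumerate}
\item For $N=2$ every ellipsoid is the absolute minimum of the energy at its
angular momentum, and is stable.
\item For all $N$ and all radii the squared frequencies are the levels of
asymmetric tops and the eigenvalues of one explicit Hermitian matrix. If
$N\ge3$ and the radii are not all equal, at least one of them is negative.
\item For $N\ge3$ the sphere is unstable as well. There are perturbations of
arbitrarily small size $\varepsilon$, with unchanged angular momentum, which
reach a fixed size in a time of order $\varepsilon^{-1}$ for $N\ge4$ and
$\varepsilon^{-2}$ for $N=3$.
\item For every compact simple gauge algebra other than $su(N)$, the
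ellipsoids with $R_1\ge R_2\ge R_3$ and $3R_1^2<R_2^2+4R_3^2$ are stable.
\end{enumerate}

We set the D0-brane mass and $2\pi l_s^2$ equal to one and remove the centre
of mass. The variables are nine traceless Hermitian $N\times N$ matrices
$X^i$. The equations of motion and the Gauss constraint are
\be\label{eom}
\ddot X^i=-[X^j,[X^j,X^i]],\qquad [\dot X^i,X^i]=0 .
\ee
With $\|X\|^2=\tr X^\dagger X$, the energy and the angular momentum are
\be\label{HM}
H=\frac12\sum_i\|\dot X^i\|^2+V,\qquad
V=\frac12\sum_{i<j}\|[X^i,X^j]\|^2,\qquad
M_{ij}=\tr(X^i\dot X^j-X^j\dot X^i).
\ee

Perturbations which preserve the ansatz were studied in \cite{HS,KS}. For
equal radii the complete linear spectrum was found by K.~and G.~Savvidy
\cite{SS,S} and by Axenides, Floratos and Perivolaropoulos \cite{AFP1}. All
frequencies are real. From this it was concluded in \cite{SS,S} that small
perturbations stay bounded, and in \cite{AFP1} that the sphere is metastable,
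so that its decay requires a perturbation of finite size. We confirm the
spectrum, but the third result shows that both conclusions fail for $N\ge3$.
For unequal radii the linearized equations were derived in \cite{AFP2} and
solved numerically, and growing quadrupole modes were found. The observation
of that instability is therefore due to \cite{AFP2}. What we add is the exact
factorization and a proof valid for all radii. We know of no earlier
non-linear stability analysis outside the ansatz.\footnote{Rotating thermal
states of the classical model were recently studied numerically in \cite{LS},
where rotation was found to speed up the emission of a single D0-brane.}

\section{Rotating D2-brane and its symmetries}

Let $L_a$, $a=1,2,3$, generate the $N$-dimensional irreducible representation
of $SU(2)$, $[L_a,L_b]=i\epsilon_{abc}L_c$, and write $X_a=X^a$,
$Y_a=X^{a+3}$. With the factor $2/\sqrt{N^2-1}$ absorbed in the radii
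$R_a>0$, the solution of \cite{HS} is
\be\label{sol}
X_a+iY_a=R_ae^{i\omega_at}L_a,\qquad X^7=X^8=X^9=0 .
\ee
We shall use the notation $A_a=R_a^2$ and $W_a=\omega_a^2$, in which the
equations of motion require
\be
W_1=A_2+A_3,\qquad W_2=A_3+A_1,\qquad W_3=A_1+A_2 .
\ee
The independent non-zero components of the angular momentum are
$M_a\equiv M_{a,a+3}=\omega_aA_a\tr L_3^2$. In the nine-dimensional solution
of \cite{S} each of the three circular motions is tilted by a constant angle
inside its own three-dimensional subspace. That solution is thus an $SO(9)$
rotation of \eqref{sol}, and everything below applies to it.

Let $\xi_0$ be the point of phase space given by \eqref{sol} at $t=0$, and let
$\CO$ be its orbit under space rotations and constant gauge transformations.
The set $\CO$ is compact and invariant under the motion. We call the solution
\emph{stable} if, for every $\delta>0$, all solutions of \eqref{eom} starting
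sufficiently close to $\CO$ remain within distance $\delta$ of $\CO$ forever.
A drift of the phases or of the orientation is not counted as an instability.

We shall use the standard energy-momentum argument (see \cite{Patrick}) in the
following form. Suppose that
\be\label{crit}
\text{every $\xi$ near $\xi_0$ with $M(\xi)=M(\xi_0)$ and
$H(\xi)\le H(\xi_0)$ lies in $\CO$.}
\ee
Add to $|H-H(\xi_0)|$ the distance from $M$ to the $SO(9)$ orbit of
$M(\xi_0)$. This function is continuous, invariant and conserved. By
\eqref{crit} its zeros near $\CO$ are exactly the points of $\CO$. It then has
a positive minimum on the boundary of any thin tube around $\CO$, and a motion
starting close enough to $\CO$ cannot reach that boundary. Hence \eqref{crit}
implies stability.

\section{Stability analysis within the $SU(2)$ group}

In this section we prove a sharp lower bound on the energy of an arbitrary
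configuration with values in $su(2)$. It decides the case $N=2$, and it will
be needed again in the last section.

Put $X^i=\sum_ax_a^iL_a$ and $\dot X^i=\sum_ap_a^iL_a$ with
$x_a,p_a\in\mathbb R^9$, and divide $H$ and $M$ by $\tr L_3^2$. A gauge
rotation makes the $x_a$ mutually orthogonal, and then
\be
H=\frac12\sum_a|p_a|^2+\frac12\sum_{a<b}|x_a|^2|x_b|^2,\qquad
M=\sum_ax_a\wedge p_a ,
\ee
where $x\wedge p=xp^T-px^T$. Assume that $M$ has rank six, with non-zero
eigenvalues $\pm i\mu_a$, $\mu_1\ge\mu_2\ge\mu_3>0$. Set $m_a=|x_a||p_a|>0$,
labelled in decreasing order. Clearly $H\ge\CE(m)$, where
\be\label{E}
\CE(m)=\min_{A_a>0}\Big[\frac12\sum_a\frac{m_a^2}{A_a}
+\frac12\sum_{a<b}A_aA_b\Big].
\ee
As a function of the $\log A_a$ the bracket has a positive definite Hessian
and tends to infinity in all directions. The minimum is therefore unique and
depends smoothly on $m$. It is determined by $m_a=\omega_aA_a$. Thus $\CE(m)$
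is the energy of the unique ellipsoid with angular momenta $m_a$, and
$\partial\CE/\partial m_a=\omega_a$. At the minimum we also have
\be\label{order}
m_a^2-m_b^2=(\omega_b^2-\omega_a^2)(A_1A_2+A_2A_3+A_3A_1),
\ee
so a larger $m_a$ corresponds to a smaller $\omega_a$.

Next we compare $m$ with $\mu$. The distance in trace norm from a matrix to
the matrices of rank at most $r$ is the sum of its singular values with the
$r$ largest omitted \cite{Mirsky}. Each $x_a\wedge p_a$ has rank two and trace
norm at most $2m_a$. Subtracting the first $k-1$ of them from $M$, we get
\be
S_k\equiv\sum_{a\ge k}d_a\ge0,\qquad d_a=m_a-\mu_a,\qquad k=1,2,3 .
\ee
Along the segment from $\mu$ to $m$ the derivative of $\CE$ equals
\be\label{abel}
\sum_a\omega_ad_a=\omega_1S_1+(\omega_2-\omega_1)S_2+(\omega_3-\omega_2)S_3 .
\ee
Every term on the right is non-negative by \eqref{order}. Therefore
\be\label{bound}
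H\ge\CE(\mu_1,\mu_2,\mu_3).
\ee

Suppose that equality holds. Then $S_1=0$. For $k=2,3$, either $S_k=0$, or
$\omega_k=\omega_{k-1}$ on the whole segment, which by \eqref{order} gives
$d_k=d_{k-1}$. Hence
$\sum_ad_a^2=d_1S_1+(d_2-d_1)S_2+(d_3-d_2)S_3=0$. So $m=\mu$, and by
uniqueness in \eqref{E}, $|x_a|=R_a$ and $|p_a|=\omega_aR_a$.

It remains to find the directions. Write $M=\sum_a\mu_a\,e_a\wedge f_a$ with
orthonormal $e_a,f_a$, which span the same space as the $x_a,p_a$, and define
$Ie_a=f_a$, $If_a=-e_a$. Contraction of $M$ with $I$ gives
$\sum_ap_a\cdot Ix_a=\sum_a\mu_a=\sum_a|x_a||p_a|$, whence
$p_a=\omega_aIx_a$. Consequently $IM=\sum_a\mu_a\Pi_a$, where $\Pi_a$ is the
orthogonal projector on the plane of $x_a$ and $p_a$. Since
$\tr(IM)^2=2\sum_a\mu_a^2$, we must have $\tr\Pi_a\Pi_b=0$ for $a\ne b$. The
three planes are orthogonal, and the configuration is a rotated copy of
\eqref{sol}. This establishes \eqref{crit}.
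{\it Thus for $N=2$ every rotating ellipsoid is, up to symmetries, the only
minimum of the energy at its angular momentum, and it is stable.}

\section{Spectrum of the ellipsoid in the full $SU(N)$ group}

We now factorize the linearized problem for arbitrary radii and then locate a
negative mode at $l=2$. Define $D_af=-i[L_a,f]$, so that
$[D_a,D_b]=\epsilon_{abc}D_c$, and
\be
\Delta=-\sum_aA_aD_a^2 .
\ee
The traceless matrices split into multiplets of spin $l=1,\dots,N-1$. We
denote by $\Delta_l$ the operator $\Delta$ in the representation of spin $l$.
It is the Hamiltonian of a quantum asymmetric top and is positive for
$l\ge1$.\footnote{Its levels are the eigenvalues of the Lam\'e equation, as
was shown by Kramers and Ittmann; see \cite{GV}.} Perturbations in the
directions 789 obey $\ddot\zeta+\Delta\zeta=0$ and simply oscillate.

In the other directions put
$X_a+iY_a=e^{i\omega_at}(R_aL_a+u_a+iv_a)$. We regard $u$ and $v$ as columns
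with three entries, and $R,A,W,\omega$ as diagonal $3\times3$ matrices. Let
$D$ be the column and $D^t$ the row with entries $D_a$, and let
\be
E_{ab}=\sum_c\epsilon_{abc}D_c,\qquad
\tilde E_{ab}=\sum_c\epsilon_{abc}A_cD_c=(WE-EA)_{ab}.
\ee
The variation of the force in \eqref{eom} is $-\Delta v_a$ along $v_a$, and
$-\Delta u_a+\sum_bR_aR_b(E_{ab}-D_bD_a)u_b$ along $u_a$. Using
$D_bD_a=D_aD_b-E_{ab}$ we obtain the equations of \cite{AFP2},
\be\label{lin}
\ddot u-2\omega\dot v+(\Delta-W)u=R(2E-DD^t)Ru,\qquad
\ddot v+2\omega\dot u+(\Delta-W)v=0 .
\ee
Different values of $l$ do not mix. Substitute $u=e^{\lambda t}Rw$ and
$v=e^{\lambda t}\omega Rq$, and set
\[
K=\lambda^2+\Delta-W,\qquad T=(2E-DD^t)A .
\]
The equations become $(K-T)w-2\lambda Wq=0$ and $2\lambda w+Kq=0$. Since
$2\lambda$ commutes with $K$, the characteristic polynomial at spin $l$ is
\be
\chi_l(\lambda)=\det\CN,\qquad \CN=(K-T)K+4\lambda^2W .
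\ee

The factorization rests on two operator identities. Both follow from
\be\label{comm}
[\Delta,D_3]=(A_1-A_2)C,\qquad 2D_1D_2=C+D_3,\qquad 2D_2D_1=C-D_3 ,
\ee
where $C=D_1D_2+D_2D_1$. It is enough to check one component of each type,
because the indices may be permuted, an odd permutation being accompanied by
$D_a\to-D_a$.

The first identity expresses gauge invariance:
\be\label{id1}
D^tA\,(\Delta-W-T)=0 .
\ee
Its third component is $A_3$ times
$[D_3,\Delta]-W_3D_3+2A_1D_1D_2-2A_2D_2D_1$, which vanishes by \eqref{comm}.
It gives $D^tA\,\CN=\lambda^2D^tA(K+4W)$, and therefore
\be\label{F}
(1-\lambda^{-2}DD^tA)\,\CN=K^2+4\lambda^2W-2EAK-4DD^tAW .
\ee

The second identity states that the right-hand side of \eqref{F} equals
\be\label{id2}
(\lambda^2+\CB)(\lambda^2+\CA),\qquad
\CA=\Delta+W+2\tilde E,\qquad \CB=\Delta+W-2WE .
\ee
The coefficients of $\lambda^2$ agree because $\tilde E=WE-EA$. Half the
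difference of the constant terms is
\[
2W\Delta+[\Delta,\tilde E]+W\tilde E-WEW-EAW-2WE\tilde E+2DD^tAW .
\]
Here $(E\tilde E)_{ab}=\delta_{ab}\Delta+A_aD_bD_a$, so the diagonal entries
vanish. The $12$ entry is
\[
A_3[\Delta,D_3]+(W_1A_3-W_1W_2-A_2W_2)D_3-2W_1A_1D_2D_1+2W_2A_2D_1D_2 .
\]
By \eqref{comm} the coefficient of $C$ is $A_3(A_1-A_2)-W_1A_1+W_2A_2=0$, and
that of $D_3$ is $W_1(A_3+A_1-W_2)=0$. This proves \eqref{id2}.

The operator $\CA$ is again a top. In terms of the spin-one generators
$(\Sigma_c)_{ab}=-\epsilon_{cab}$ it reads
$\CA=-\sum_cA_c(D_c+\Sigma_c)^2$, and by addition of angular momenta it is
equivalent to $\Delta_{l-1}\oplus\Delta_l\oplus\Delta_{l+1}$. On the left of
\eqref{F} we have
$\det(1-\lambda^{-2}DD^tA)=\det(1+\lambda^{-2}\Delta_l)$, because
$D^tAD=-\Delta$. The factor containing $\Delta_l$ cancels, and we arrive at
\be\label{main}
\chi_l(\lambda)=\lambda^{2(2l+1)}\,\det(\lambda^2+\Delta_{l-1})\,
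\det(\lambda^2+\Delta_{l+1})\,\det(\lambda^2+\CB_l).
\ee
The restriction $\CB_l$ of $\CB$ to spin $l$ is similar to the Hermitian
matrix $\Delta+W-2\omega E\omega$. {\it Thus for arbitrary radii all squared
frequencies $\Omega^2=-\lambda^2$ are real, and they are the eigenvalues of
the operators in the table}
\be\label{table}
\begin{array}{|c|c|c|}
\hline
\text{operator}&\text{dimension}&\Omega^2\ \text{for }R_1=R_2=R_3=1\\
\hline
0\ \text{(gauge)}&2l+1&0\\
\Delta_{l-1}&2l-1&l(l-1)\\
\Delta_{l+1}&2l+3&(l+1)(l+2)\\
\CB_l&3(2l+1)&(l-1)(l-2),\quad l^2+l+6,\quad (l+2)(l+3)\\
\hline
\end{array}
\ee
In the last column we used the fact that $E=-\sum_cD_c\Sigma_c$ has the
eigenvalues $l,\,-1,\,-l-1$ at total spin $l+1,\,l,\,l-1$. This column is the
spectrum of \cite{S,SS,AFP1}.

An exponential instability can come only from $\CB_l$. For $N\ge3$ the
multiplet $l=2$ is present. We realize it as quadratic forms in commuting
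variables $x_a$, taken modulo $x_1^2+x_2^2+x_3^2$, with the $D_a$ acting as
derivations, $D_ax_b=\epsilon_{abc}x_c$. Consider the columns
\be
q=\big(\alpha_1x_1x_3,\ \ \alpha_2x_2x_3,\ \ \alpha_3x_1^2+\alpha_4x_2^2\big).
\ee
The operator $E$ maps $(\alpha_1,\dots,\alpha_4)$ to
$(2\alpha_3-\alpha_2,\ 2\alpha_4-\alpha_1,\ 2\alpha_1+\alpha_2,\
\alpha_1+2\alpha_2)$. With $(a,b,c)=(A_1,A_2,A_3)$ we have
\[
\Delta(x_1x_3)=(a+4b+c)x_1x_3,\qquad
\Delta x_1^2=(4b+2c)x_1^2+2(b-c)x_2^2,
\]
and the same with $1\leftrightarrow2$, $a\leftrightarrow b$. So these columns
form an invariant subspace, on which $\CB$ acts by the matrix
\be\label{block}
B=\begin{pmatrix}
a+5b+2c&2(b+c)&-4(b+c)&0\\
2(a+c)&5a+b+2c&0&-4(a+c)\\
-4(a+b)&-2(a+b)&a+5b+2c&2(a-c)\\
-2(a+b)&-4(a+b)&2(b-c)&5a+b+2c
\end{pmatrix}.
\ee
Eliminating $\alpha_3,\alpha_4$ with the first two rows, one finds
\begin{align}
\det B&=(a^2+9b^2-2ab-8ac)(9a^2+b^2-2ab-8bc)-16ab(a+b-2c)^2\nonumber\\
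&=9(a-b)^2\big[(a-b)^2-8c(a+b)\big].
\end{align}
Label the axes so that $c\ge a,b$. If $a\ne b$, the determinant is negative.
If $a=b<c$, the restriction of $B$ to $\alpha_1=\alpha_2$,
$\alpha_3=\alpha_4$ has determinant
$8a(8a+4c)-48a(a+c)=16a(a-c)<0$. In both cases there is a negative
eigenvalue, and \eqref{main} has a root $\lambda>0$.\footnote{For $R_1=R_2$
the column $(1,i,0)(x_1+ix_2)^l$ is an eigenvector of $\CB_l$ with
$\Omega^2=(l-1)[(l-1)R_3^2-R_1^2]$. For $R_1=1$ and $R_3=0.9,\,0.4,\,0.1$ this
gives the growth rates $0.436,\,0.917,\,0.995$ at $l=2$ and
$0,\,1.166,\,1.4$ at $l=3$. They agree with Table~II of \cite{AFP2}, if the
parameter labelling its columns is read as $R_3$ rather than $1-R_3$.}

In the rotating frame $\xi_0$ is an equilibrium of a smooth autonomous system.
By the unstable manifold theorem there is a non-constant exact solution which
tends to $\xi_0$ as $t\to-\infty$. It obeys the Gauss constraint, since
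$[\dot X^i,X^i]$ is conserved and tends to zero. It lies outside $\CO$, since
motions inside $\CO$ are quasi-periodic and cannot have a limit unless they
are constant. {\it Thus for $N\ge3$ every ellipsoid whose radii are not all
equal is unstable, with exponential growth.}

\section{Non-linear instability of the rotating sphere}

There remains the sphere, which we scale to $R_a=1$, $\omega_a^2=2$. The table
\eqref{table} contains seven zero modes with $l=2$ and total spin three. They
were counted in \cite{S,SS}, but no symmetry produces them, and their fate is
decided by higher orders. We shall compute the first non-vanishing term of the
effective potential along one of them, find that it is negative, and then show
that Coriolis forces cannot stop the motion.

Consider the axially symmetric configurations\footnote{A related ansatz for
three matrices, together with the reduction at fixed angular momentum, was
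used in the BMN model in \cite{BDL}.}
\be\label{ansatz}
\begin{gathered}
\Phi_1\equiv X_1+iX_2=\sum_{k=1}^{N-1}(\operatorname{Re}\phi_k)\,e_{k+1,k},
\qquad
\Phi_2\equiv Y_1+iY_2=\sum_{k=1}^{N-1}(\operatorname{Im}\phi_k)\,e_{k+1,k},\\
X_3+iY_3=\operatorname{diag}(\psi_1,\dots,\psi_N),\qquad X^7=X^8=X^9=0,
\end{gathered}
\ee
where $e_{jk}$ are matrix units and $\sum_k\psi_k=0$. They form the fixed set
of three symmetries. The first is a common rotation of the pairs $(X_1,X_2)$
and $(Y_1,Y_2)$, compensated by the gauge rotation generated by $L_3$. The
second is transposition of all matrices together with a change of sign of
$X_2$ and $Y_2$. The third is the reflection of $X^7,X^8,X^9$. The ansatz is
therefore preserved by the exact motion. The matrix $[\dot X^i,X^i]$ is
diagonal by the first symmetry and antisymmetric by the second, so the Gauss
constraint holds identically.

The commutators among $X_1,X_2,Y_1,Y_2$ contribute
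$\frac12\|[\Phi_1,\Phi_2]\|^2
+\frac18\|[\Phi_1,\Phi_1^\dagger]+[\Phi_2,\Phi_2^\dagger]\|^2$ to $V$. With
$s_k=|\phi_k|^2$ and $s_0=s_N=0$, the Lagrangian becomes
$\frac12|\dot\phi|^2+\frac12|\dot\psi|^2-V$, where
\be
V=\frac12\sum_{k=1}^{N-1}s_k|\psi_{k+1}-\psi_k|^2
+\frac18\sum_{k=1}^N(s_k-s_{k-1})^2
+\frac12\sum_{k=1}^{N-2}(\operatorname{Im}\bar\phi_k\phi_{k+1})^2 .
\ee
The sphere is $\phi_k=\sqrt{s^0_k}\,e^{i\sqrt2t}$, $\psi_k=z_ke^{i\sqrt2t}$,
with $s_k^0=k(N-k)$ and $z_k=k-\frac{N+1}2$.

Let $(\partial f)_k=f_{k+1}-f_k$ and $(\bar\partial f)_k=f_k-f_{k-1}$, and let
$(\ ,\ )$ be the Euclidean scalar product. On diagonal matrices
$\Delta=-\bar\partial s^0\partial$. Its eigenvectors, with eigenvalues
$l(l+1)$, are the monic discrete Chebyshev polynomials $P_l(z)$ \cite{Szego}.
We need
\be
P_1=z,\qquad P_2=z^2-\frac{N^2-1}{12},\qquad P_3=z^3-\frac{3N^2-7}{20}\,z
\ee
and their squared norms $\nu_l=(P_l,P_l)$:
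\be
\nu_1=\frac{N(N^2-1)}{12},\qquad
\gamma\equiv\frac{\nu_2}{\nu_1}=\frac{N^2-4}{15},\qquad
\nu_3=\frac{N(N^2-1)(N^2-4)(N^2-9)}{2800}.
\ee

The overall phases of $\phi$ and $\psi$ are cyclic. Their momenta are
$M_1+M_2$ and $M_3$, and we fix them at the values $2\sqrt2\,\nu_1$ and
$\sqrt2\,\nu_1$ which they have on the sphere. By the symmetries of the ansatz
the whole tensor $M_{ij}$ then coincides with that of the sphere. Routh's
elimination of the two phases gives, for the remaining coordinates $q^i$, a
Lagrangian
\be\label{routh}
\frac12g_{ij}(q)\dot q^i\dot q^j+\theta_i(q)\dot q^i-U(q),\qquad
U=V+\frac{4\nu_1^2}{|\phi|^2}+\frac{\nu_1^2}{|\psi|^2},
\ee
with smooth coefficients and positive definite $g_{ij}$. As coordinates we
take $\phi_k=\sqrt{s_k}\,e^{i\vartheta_k}$ with $\vartheta_1=0$, and
$\psi=h+i\tilde h$ with $(\tilde h,z)=0$. It is convenient to write
\be\label{U}
U=V-|\phi|^2-|\psi|^2+\frac{(|\phi|^2-2\nu_1)^2}{|\phi|^2}
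+\frac{(|\psi|^2-\nu_1)^2}{|\psi|^2}+6\nu_1 .
\ee
This function is even in $(\vartheta,\tilde h)$. Its quadratic part in these
variables,
$\frac12\sum_ks_k^0s_{k+1}^0(\partial\vartheta)_k^2
+\frac12(\tilde h,(\Delta-2)\tilde h)$, is positive definite. Near the sphere
the minimum over them is therefore attained at $\vartheta=\tilde h=0$.

Now put $h=z+\eta$ and $s=s^0+\sigma$, and replace $\sigma$ by the vector
$\tau$, with $\sum_k\tau_k=0$, defined through
$\bar\partial\sigma=4\eta+2\tau$. Summation by parts gives
$\sum_k\sigma_k=-(z,4\eta+2\tau)$. If $U_0$ is the value of $U$ on the sphere,
\eqref{U} takes the exact form
\be\label{exact}
\begin{split}
U-U_0={}&\frac12(\eta,(\Delta-6)\eta)+\frac12(\tau,\tau)
+\frac12\sum_k\sigma_k(\partial\eta)_k^2\\
&+\frac{(z,4\eta+2\tau)^2}{|\phi|^2}
+\frac{[2(z,\eta)+(\eta,\eta)]^2}{|\psi|^2}.
\end{split}
\ee
The quadratic part is diagonal in $l$, and it is positive for $l\ge3$. For
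$\eta=\alpha P_1$, $\tau=\beta P_1$ it equals
$\nu_1(10\alpha^2+8\alpha\beta+\frac52\beta^2)$, which is positive too. For
$l=2$ only $\frac12(\tau,\tau)$ survives. The Hessian is thus non-negative,
with the single null direction $\eta=xP_2$, $\tau=0$, a pear-shaped
deformation. Let $U_{\rm eff}(x)$ be the local minimum of $U$ over all other
coordinates at fixed $x$.

At this minimum the other coordinates are $O(x^2)$, so we set
\[
\eta=xP_2+x^2\eta',\qquad\tau=x^2\tau',\qquad
\eta'=\sum_{l\ne2}\alpha_lP_l,\qquad\tau'=\sum_l\beta_lP_l .
\]
Let $\hat z_k=k-N/2$. Then $\partial P_2=2\hat z$, and $\Delta P_2=6P_2$ gives
$\sigma=-\frac43x\hat zs^0+x^2\sigma'$ with
$\bar\partial\sigma'=4\eta'+2\tau'$. Moreover $3\hat z^2=\partial f$ for
$f=z^3-z/4=P_3+\frac94\gamma P_1$. In the cubic term of \eqref{exact} the
coefficient of $x^3$ vanishes, since the summand is odd in $\hat z$. The
coefficient of $x^4$ is
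\[
2\sum\sigma'\hat z^2-\frac83\sum s^0\hat z^2\,\partial\eta'
=-\frac23(4\eta'+2\tau',f)-\frac89(\eta',\Delta f).
\]
Only $l=1$ and $l=3$ have sources, so the other coefficients vanish at the
minimum to this order. The contribution of $l=1$ to the coefficient of $x^4$
in \eqref{exact} is $\nu_1$ times
\be
\begin{split}
&-2\alpha_1^2+\tfrac12\beta_1^2-10\gamma\alpha_1-3\gamma\beta_1
+2(2\alpha_1+\beta_1)^2+(2\alpha_1+\gamma)^2\\
&\qquad=(\gamma-3\alpha_1-\tfrac32\beta_1)^2+(\alpha_1-\tfrac12\beta_1)^2 ,
\end{split}
\ee
and its minimum is zero. The contribution of $l=3$ is
$\nu_3(3\alpha_3^2+\frac12\beta_3^2-\frac{40}3\alpha_3-\frac43\beta_3)$, with
minimum $-\frac{424}{27}\nu_3$. Hence
\be\label{quartic}
U_{\rm eff}(x)=U_0-\frac{53}{9450}\,N(N^2-1)(N^2-4)(N^2-9)\,x^4+O(x^5).
\ee
The quartic term is negative for all $N\ge4$.

For $N=3$ it vanishes and we must go further. Put $s_{1,2}=s\mp d$,
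$h=rz+xP_2$ and $\rho=|h|^2=2r^2+\frac23x^2$. The sphere is at $s=\rho=2$,
$d=x=0$. Completing the squares, we find
\begin{align}
U&=s(r^2+x^2)+2drx+\tfrac14s^2+\tfrac34d^2+8/s+4/\rho\nonumber\\
&=\tfrac34\big(d+\tfrac43rx\big)^2+\tfrac14\big(s-\rho+\tfrac43x^2\big)^2
+\big(\sqrt{s\rho}-\sqrt{8/s}\,\big)^2+G(\rho),
\end{align}
where $G=2\sqrt{8\rho}-\rho^2/4+4/\rho$. Since
$G'=-(\rho^{3/2}-\sqrt8)^2/(2\rho^2)$, we have
$G=U_0-\frac3{16}(\rho-2)^3+O((\rho-2)^4)$. The three brackets, together with
$x$, are local coordinates. Where the brackets vanish,
$\rho-2=\frac89x^2+O(x^4)$. The gradient of $G$ there is $O(x^4)$, so
minimization over the brackets changes the value only by $O(x^8)$. Therefore
\be\label{sextic}
U_{\rm eff}(x)=U_0-\frac{32}{243}\,x^6+O(x^8),\qquad N=3 .
\ee

Absence of a minimum does not by itself prove instability, because
\eqref{routh} contains a term linear in the velocities. We close this gap with
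a Chetaev function, the classical tool for such problems (see the review
\cite{Negrini}). By \eqref{quartic}, \eqref{sextic} and the Morse lemma with a
parameter, there are local coordinates $(x,y)$, with $x$ changed only by
$O(x^2)$, in which
\[
U-U_0=|y|^2-\kappa x^n,\qquad\kappa>0 .
\]
Here $n=4$ for $N\ge4$ and $n=6$ for $N=3$. Start the motion from
$x=\varepsilon>0$, $y=0$, $\dot q=0$. In the original phase space this point
is at distance $O(\varepsilon)$ from $\CO$. Conservation of energy reads
\be
\tfrac12g_{ij}\dot q^i\dot q^j+|y|^2=\kappa(x^n-\varepsilon^n).
\ee
Fix a small $\delta>0$ independent of $\varepsilon$. As long as $x\le\delta$
we have $x\ge\varepsilon$ and $|\dot q|+|y|=O(x^{n/2})$. The gyroscopic tensor
$\partial_i\theta_j-\partial_j\theta_i$ is antisymmetric, so $\dot x$ does not
enter the $x$ component of the gyroscopic force. The equation for $x$ is then
\[
\frac d{dt}(g_{xj}\dot q^j)=n\kappa x^{n-1}+b(q)\cdot\dot y+O(|\dot q|^2)
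\]
with a smooth vector $b$. Consequently the function
$\Psi=g_{xj}\dot q^j-b\cdot y+\varepsilon^{n/2}$ satisfies
\be
\Psi(0)=\varepsilon^{n/2},\qquad\Psi=O(x^{n/2}),\qquad
\dot\Psi=n\kappa x^{n-1}+O(x^n)\ge\kappa x^{n-1},
\ee
provided that $\delta$ is small enough. It follows that
$\dot\Psi\ge c\,\Psi^{2-2/n}$, with $c>0$ independent of $\varepsilon$. This
inequality would drive $\Psi$ to infinity within a time
$O(\varepsilon^{1-n/2})$, whereas $\Psi$ is bounded for $x\le\delta$. So $x$
reaches $\delta$ within that time. The estimate $|\dot x|=O(x^{n/2})$ gives a
lower bound of the same order for the time needed.

Finally, this motion is not a drift along the family of solutions. On every
ellipsoid $\tr(e\cdot X)^3=0$ for all unit vectors $e\in\mathbb R^9$, because
the spectrum of a linear combination of the $L_a$ is symmetric. On our
trajectory the $h_k$ are the eigenvalues of $e\cdot X$ for a suitable $e$ in
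the plane of $X_3$ and $Y_3$, and
\be
\tr(e\cdot X)^3=\sum_kh_k^3=3\nu_2\,x+O(x^2).
\ee
{\it Thus for every $N\ge3$ the rotating sphere is unstable. A perturbation of
size $\varepsilon$, which respects the Gauss constraint and leaves the angular
momentum unchanged, develops an octupole moment of fixed size in a time of
order $\varepsilon^{-1}$ for $N\ge4$ and $\varepsilon^{-2}$ for $N=3$.} The
constants in these estimates depend on $N$, and we make no claim about the
final state of the motion.

\section{Stable D2-branes for the other gauge groups}

Both instabilities found above live in the multiplet $l=2$, and one can remove
this multiplet by changing the gauge group. Let the $X^i$ take values in any
compact simple Lie algebra, and let the $L_a$ in \eqref{sol} generate its
principal $su(2)$ subalgebra. For $SU(N)$, $SO(2n+1)$ and $USp(2n)$ this is
the irreducible representation used so far. The orthogonal and symplectic
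models describe D0-branes at an orientifold point \cite{HKR}.

By Kostant's theorem \cite{Kostant}, the spins in the adjoint representation
are the exponents of the algebra. They are $1,3,\dots,2n-1$ for $B_n$ and
$C_n$, and $1,3,\dots,2n-3$ together with $n-1$ for $D_n$, $n\ge4$. For
$G_2,F_4,E_6,E_7,E_8$ the exponent following $1$ is $5,5,4,5,7$. So for every
simple algebra other than $su(N)$ spin one occurs once, and all other spins
obey $l\ge3$. We shall verify \eqref{crit} for these algebras, assuming
\be\label{region}
R_1\ge R_2\ge R_3,\qquad 3R_1^2<R_2^2+4R_3^2 .
\ee

Take a point $\xi$ near $\xi_0$ with $M(\xi)=M(\xi_0)$. Since $\Delta$ is
invertible, a small gauge transformation achieves $D^tRu=0$. Decompose
$\xi=\xi_1+\xi'$, where $\xi_1$ has spin one and $\xi'$ contains the spins
$l\ge3$. The energy in the rotating frame, $F=H-\sum_a\omega_aM_a$, has no
term linear in $\xi'$, because the spin-one part is a subalgebra. Therefore
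\be\label{split}
F(\xi)=F(\xi_1)+Q(\xi')+O\big(|\xi-\xi_0|\,|\xi'|^2\big),
\ee
where $Q$ is the energy of the linearized equations. In our gauge
\eqref{lin} gives
\be
\begin{split}
2Q={}&\|\dot u\|^2+\|\dot v\|^2+\|\dot\zeta\|^2+(\zeta,\Delta\zeta)
+(v,(\Delta-W)v)\\
&+(u,(\Delta-W)u)-2(Ru,ERu).
\end{split}
\ee
At spin $l$ we have $E\le l$ and
$\Delta\ge A_2\,l(l+1)+(A_2-A_3)D_3^2\ge lA_2+l^2A_3$. Also
$W_a+2lA_a\le A_2+A_3+2lA_1$. Each of the three potential forms is thus
bounded below by the squared norm of its argument times
\[
(l-1)A_2+(l^2-1)A_3-2lA_1\ \ge\ \frac{2l}3\,(A_2+4A_3-3A_1)>0,\qquad l\ge3 .
\]
Hence $Q(\xi')\ge c|\xi'|^2$ with $c>0$.

The term $F(\xi_1)$ is controlled by the $SU(2)$ bound \eqref{bound}; we
normalize the trace as in that section. Since $M(\xi)=M(\xi_1)+M(\xi')$, the
difference $\delta M=M(\xi_1)-M(\xi_0)$ is $O(|\xi'|^2)$. By first-order
perturbation theory each $\mu_a$ changes by $O(|\delta M|)$, and the sum over a
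group of coinciding $\mu_a$ changes by the sum of the corresponding
$\delta M_a$, up to $O(|\delta M|^2)$. Within such a group the derivatives
$\partial\CE/\partial\mu_a=\omega_a$ coincide, by \eqref{order}. So
\[
H(\xi_1)\ge H(\xi_0)+\sum_a\omega_a\,\delta M_a-O(|\delta M|^2),
\]
which means that $F(\xi_1)\ge F(\xi_0)-O(|\xi'|^4)$. Inserting this in
\eqref{split}, we obtain, for $\xi$ close enough to $\xi_0$,
\be
H(\xi)-H(\xi_0)=F(\xi)-F(\xi_0)\ge\frac c2\,|\xi'|^2 .
\ee
If $H(\xi)\le H(\xi_0)$, then $\xi'=0$, and the case of equality in
\eqref{bound} shows that $\xi\in\CO$. This is \eqref{crit}.
{\it Thus for every compact simple gauge algebra other than $su(N)$ all
ellipsoids in the region \eqref{region} are stable under the full non-linear
equations. In particular, among all simple gauge algebras the rotating sphere
is unstable precisely for $su(N)$ with $N\ge3$.}

The condition \eqref{region} is sufficient, and we do not claim that it is
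sharp. All our statements concern the classical bosonic equations
\eqref{eom}; quantum corrections and the radiation into bulk fields
considered in \cite{HS} are not included.

\begin{thebibliography}{99}

\bibitem{MSS} S.~G.~Matinyan, G.~K.~Savvidy and
N.~G.~Ter-Arutyunyan-Savvidy, {\it Classical Yang-Mills mechanics. Nonlinear
color oscillations}, Sov.\ Phys.\ JETP {\bf 53} (1981) 421.

\bibitem{Hoppe} J.~Hoppe, Ph.D. thesis, MIT (1982).

\bibitem{Witten} E.~Witten, {\it Bound states of strings and p-branes},
Nucl.\ Phys.\ B {\bf 460} (1996) 335.

\bibitem{BFSS} T.~Banks, W.~Fischler, S.~H.~Shenker and L.~Susskind,
{\it M theory as a matrix model: a conjecture}, Phys.\ Rev.\ D {\bf 55} (1997)
5112.

\bibitem{Myers} R.~C.~Myers, {\it Dielectric-branes}, JHEP {\bf 9912} (1999)
022.

\bibitem{HS} T.~Harmark and K.~G.~Savvidy, {\it Ramond-Ramond field radiation
from rotating ellipsoidal membranes}, Nucl.\ Phys.\ B {\bf 585} (2000) 567
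[hep-th/0002157].

\bibitem{S} G.~K.~Savvidy, {\it D0-branes with non-zero angular momentum},
hep-th/0108233.

\bibitem{KS} K.~G.~Savvidy, {\it The discrete bound state spectrum of the
rotating D0-brane system}, hep-th/0004113.

\bibitem{SS} K.~G.~Savvidy and G.~K.~Savvidy, {\it Stability of the rotating
ellipsoidal D0-brane system}, Phys.\ Lett.\ B {\bf 501} (2001) 283
[hep-th/0009029].

\bibitem{AFP1} M.~Axenides, E.~G.~Floratos and L.~Perivolaropoulos,
{\it Metastability of spherical membranes in supermembrane and matrix theory},
JHEP {\bf 0011} (2000) 020 [hep-th/0007198].

\bibitem{AFP2} M.~Axenides, E.~G.~Floratos and L.~Perivolaropoulos,
{\it Quadrupole instabilities of relativistic rotating membranes},
hep-th/0105292.

\bibitem{LS} J.~Liu and J.~E.~Santos, {\it Rotational instability and
quadrupolar order in BFSS matrix theory}, arXiv:2611.13122.

\bibitem{Patrick} G.~W.~Patrick, {\it Relative equilibria in Hamiltonian
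systems: the dynamic interpretation of nonlinear stability on a reduced phase
space}, J.\ Geom.\ Phys.\ {\bf 9} (1992) 111.

\bibitem{Mirsky} L.~Mirsky, {\it Symmetric gauge functions and unitarily
invariant norms}, Quart.\ J.\ Math.\ {\bf 11} (1960) 50.

\bibitem{GV} M.-P.~Grosset and A.~P.~Veselov, {\it Lam\'e equation, quantum
top and elliptic Bernoulli polynomials}, math-ph/0508068.

\bibitem{BDL} D.~Berenstein, E.~Dzienkowski and R.~Lashof-Regas,
{\it Spinning the fuzzy sphere}, JHEP {\bf 1508} (2015) 134
[arXiv:1506.01722].

\bibitem{Szego} G.~Szeg\H o, {\it Orthogonal Polynomials}, American
Mathematical Society (1939), Section 2.8.

\bibitem{Negrini} P.~Negrini, {\it On the inversion of Lagrange-Dirichlet
theorem}, Resenhas IME-USP {\bf 2} (1995) 83.

\bibitem{HKR} A.~Hanany, B.~Kol and A.~Rajaraman, {\it Orientifold points in
M theory}, hep-th/9909028.

\bibitem{Kostant} B.~Kostant, {\it The principal three-dimensional subgroup
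and the Betti numbers of a complex simple Lie group}, Amer.\ J.\ Math.\
{\bf 81} (1959) 973.

\end{thebibliography}
\end{document}
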